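\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ga}{\alpha}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gz}{\zeta}
\newcommand{\gl}{\lambda}
\newcommand{\HT}{\mathrm{HT}_N}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\QIS}{\mathcal{QIS}}
\newcommand{\ex}{\operatorname{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The trichotomy of irrationally indifferent attractors]
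{A short proof of the trichotomy of irrationally indifferent attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheraghi proved that the post-critical set of a quadratic polynomial, or of an Inou--Shishikura map, with an
irrationally indifferent fixed point of high type is a Jordan curve, a one-sided hairy Jordan curve, or a Cantor
bouquet, according to the arithmetic of the rotation number. We give a short proof, in which the only dynamical
input is the theorem of Inou and Shishikura. The renormalisation tower is cut far away from the critical point,
and the post-critical set is then parametrised by a single shadowing argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irrationally indifferent attractors}
Consider a holomorphic map
\[f(z)=e^{2\pi i\ga}z+O(z^2),\qquad \ga\in\R\setminus\mathbb{Q},\]
defined near $0$. If $\ga$ is a Brjuno number, $f$ is conjugate near $0$ to its linear part \cite{Sie42,Brj71}.
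For every other $\ga$, the polynomial $P_\ga(z)=e^{2\pi i\ga}z+z^2$ is not \cite{Yoc95}.
When $f$ has a single critical point $c_f$, the object which records this behaviour is the
\textbf{post-critical set}
\[\Lambda(c_f)=\overline{\{f^{k}(c_f)\mid k\geq 1\}}.\]
For $P_\ga$, it contains the boundary of the Siegel disk if there is one, and it contains $0$ if there is none.

Surgery shows that the post-critical set of $P_\ga$ is a Jordan curve for almost every $\ga$ \cite{PZ04}.
Rotation numbers with very large continued fraction entries are outside the range of that method.
They can be studied with the near-parabolic renormalisation of Inou and Shishikura \cite{IS06}, provided that all
the entries are large. In this setting, Shishikura and Yang \cite{SY} proved that Siegel disks are Jordan domains,
with the critical point on the boundary exactly for Herman numbers, and Cheraghi \cite{Che25} determined
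the topology of $\Lambda(c_f)$ in all cases. His proof combines estimates on Fatou coordinates from \cite{Che19},
a model of the renormalisation studied in \cite{Che23}, and a conjugacy to that model built in \cite{Che25}.
More recently, Lim \cite{Lim26} has announced a version for quadratic polynomials with arbitrary rotation number,
to be proved from the bounds of Dudko and Lyubich \cite{DL22} and the estimates of \cite{Che19}.

\subsection{Statement of the result}
Let $\HT$ be the set of irrational numbers whose entries in the nearest integer continued fraction are all at
least $N$. Let $\IS_\ga$ be the Inou--Shishikura class with rotation number $\ga$.
Precise definitions are given in Sections \ref{S:arith}, \ref{SS:topology} and \ref{SS:class}.
We give a new proof of the main theorem of \cite{Che25}.

\begin{mainthm}[Cheraghi]\label{T:main}
There is $N\geq2$ with the following property. Let $\ga\in\HT$, and let $f\in\IS_\ga$ or $f=P_\ga$.
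\begin{itemize}
\item[(i)] If $\ga$ is a Herman number, $\Lambda(c_f)$ is a Jordan curve enclosing $0$.
\item[(ii)] If $\ga$ is a Brjuno number but not a Herman number, $\Lambda(c_f)$ is a one-sided hairy Jordan curve
enclosing $0$.
\item[(iii)] If $\ga$ is not a Brjuno number, $\Lambda(c_f)$ is a Cantor bouquet at $0$.
\end{itemize}
\end{mainthm}

Apart from classical complex analysis, we quote two results. One is the theorem of Inou and Shishikura
(Theorem \ref{T:IS}). The other is the isotopy extension theorem of Oversteegen and Tymchatyn
(Theorem \ref{T:OT}), which serves only to turn a homeomorphism between two compact sets into a homeomorphism
of the plane. No lemma or estimate from \cite{Che19,Che23,Che25} is used. We do not treat the further results
of \cite{Che25} on the invariant subsets of $\Lambda(c_f)$.

\subsection{Methodology}
As in \cite{Che25}, we compare the changes of coordinates in the renormalisation tower with explicit maps
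which preserve vertical lines. Four choices make the argument short.

\emph{The position of the cut.} At each level, one turn around $0$ has to be unrolled into a strip.
In \cite{Che25} the strip starts at the critical value, where the change of coordinate is about to
branch. This calls for marked critical curves, dynamical partitions, and partial conjugacies respecting them.
We start the strip half a turn later, and continue the Fatou coordinate forwards past the critical point.
Both edges are then far from the critical point, and they match by a single identity.

\emph{The direction of the map.} We map the model into the dynamical plane, by shadowing.
The changes of coordinates need not be injective for this, and the model needs no dynamics.
Injectivity of the resulting map is checked afterwards.

\emph{A concave model.} Our model maps are concave along vertical lines. So one inequality compares all
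vertical lines with the critical one, and the Herman condition only has to be examined there.

\emph{Averaging.} The one estimate we need on the Fatou coordinate follows from the Koebe theorem, after
an average over a unit segment has turned the Abel equation into a differential equation.

Several ideas are borrowed. Models of this kind are due to Cheraghi \cite{Che23}, following unpublished work of
Buff and Ch\'eritat. From \cite{Che23} we take the lower and upper functions $b_n$ and $p_n$, and the device of
treating the lines of the critical point and the critical value alike.
Proposition \ref{P:chi}-(iii),(iv) are versions of estimates in \cite[Section 5]{Che25}, and the perturbation used in
Lemma \ref{L:contraction} comes from \cite[Section 6]{Che25}.
Controlling Fatou coordinates by distortion theorems goes back to \cite{Yoc95,Shi00}.
Shadowing in logarithmic coordinates is familiar from transcendental dynamics, see \cite{Rem09}.
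The rescaling in the final step is the Alexander trick.

\section{Arithmetic of the rotation number}\label{S:arith}

\subsection{Nearest integer continued fraction}
Fix an irrational $\ga$, and let $\go_0\in(-1/2,1/2)$ be congruent to $\ga$ modulo $1$. For $n\geq0$, let
$\ga_n=|\go_n|$, let $\gs_n=\pm1$ be the sign of $\go_n$, let $a_n$ be the integer nearest to $1/\ga_n$, and put
\begin{equation}\label{E:cf}
\go_{n+1}=a_n-1/\ga_n .
\end{equation}
Then $\ga\in\HT$ means that $a_n\geq N$ for all $n\geq0$. From now on $\ga\in\HT$ and $N\geq20$.

\subsection{Brjuno and Herman numbers}
For $n\geq0$, let
\[\mathcal{B}(\ga_n)=\sum_{j\geq n}\ga_n\cdots\ga_{j-1}\log(1/\ga_j).\]
These sums are all finite or all infinite, and $\ga$ is a \textbf{Brjuno number} if they are finite.
For $r\in(0,1)$, let
\[h_r(y)=\begin{cases} e^y & \text{if } y\leq\log(1/r),\\ (y-\log(1/r)+1)/r & \text{if } y\geq\log(1/r).\end{cases}\]
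Note that $h_r(y)\geq y+1$. We call $\ga$ a \textbf{Herman number} if for every $n\geq0$ there is $m\geq n$ with
\[h_{\ga_{m-1}}\circ\dots\circ h_{\ga_n}(0)\geq\mathcal{B}(\ga_m).\]
This is Yoccoz's condition \cite{Yoc02}, in the form adopted in \cite{Che25}. It implies the Brjuno condition.

\section{A concave model for the post-critical set}\label{S:model}

\subsection{The model changes of coordinates}
Let
\[L_n=\lfloor 1/(2\ga_n)\rfloor,\qquad I_n=[L_n,L_n+1/\ga_n],\qquad d_n(x)=\dist\big(x,[1/\ga_n-1,1/\ga_n]\big).\]
For $x\in I_n$ and $y\geq0$, define
\[\eta_n(x,y)=\ga_ny+\frac1{2\pi}\log\min\Big\{1+y+d_n(x),\frac1{4\ga_n}\Big\},
\qquad Y_n(x+iy)=\go_nx+i\eta_n(x,y).\]
Put $g_n(y)=\eta_n(1/\ga_n,y)$ and $\tau_n=\frac1{2\pi}\log\frac1{4\ga_n}$.
The following properties can be read off from the formula.
\begin{itemize}
\item[(Y1)] $\eta_n$ is strictly increasing in $y$, and $1/4$-Lipschitz in each variable.
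The map $Y_n$ is injective, proper and $1/2$-Lipschitz.
\item[(Y2)] $\eta_n(x,y)\leq\ga_ny+\tau_n$. Equality holds if $x\in[L_n,L_n+1]$, if $x=L_n+1/\ga_n$, or if
$y\geq1/(4\ga_n)$.
\item[(Y3)] $\eta_n(1/\ga_n-1,y)=g_n(y)$, and $g_n$ is a concave homeomorphism of $[0,\infty)$.
\item[(Y4)] If $0\leq t\leq y\leq y'\leq y+s$, then
$g_n(t)\leq\eta_n(x,y)\leq\eta_n(x,y')\leq\eta_n(x,y)+g_n(t+s)-g_n(t)$.
\end{itemize}
For (Y4), write $\eta_n(x,y)=g_n(y+d_n(x))-\ga_nd_n(x)$ and use the concavity of $g_n$.

\subsection{The straight sets}
Let $\mathcal U_n$ be the set of $1$-periodic functions $u:\R\to[0,\infty]$ with $u(0)=u(-\go_n)$.
For $u\in\mathcal U_{n+1}$, define $T_nu$ by
\[(T_nu)(\go_nx+l)=\eta_n(x,u(x)),\qquad x\in I_n,\ l\in\Z,\]
where $\eta_n(x,\infty)=\infty$. By \eqref{E:cf}, the two ends of $I_n$ are congruent to $0$ and $-\go_{n+1}$
modulo $1$. So, by (Y2), they give the same value, and $T_nu$ is well defined.
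Taking $x=1/\ga_n$ and $x=1/\ga_n-1$, we get
\begin{equation}\label{E:T0}
(T_nu)(0)=(T_nu)(-\go_n)=g_n(u(0)).
\end{equation}
Thus $T_n$ maps $\mathcal U_{n+1}$ into $\mathcal U_n$. It preserves order and continuity.

The continuous functions $b_n^j=T_n\cdots T_{n+j-1}0$ increase with $j$. Their limit $b_n$ is lower
semicontinuous, and
\[b_n=T_nb_{n+1},\qquad b_n(0)=b_n(-\go_n)=0 .\]
The closed sets $M_n=\{x+iy\in\C\mid y\geq b_n(x)\}$ therefore satisfy
\begin{equation}\label{E:M}
M_n=Y_n\big(\{\gz\in M_{n+1}\mid\Re\gz\in I_n\}\big)+\Z .
\end{equation}

\begin{lem}\label{L:dense}
Let $X_n\subset\R$, $n\geq0$, be non-empty $1$-periodic sets with $\go_n(X_{n+1}\cap I_n)\subset X_n$.
Then $X_0$ is dense in $\R$.
\end{lem}

\begin{proof}
Every $X_n$ meets all closed intervals of length $1$. Suppose that $X_{n+1}$ meets all closed intervals of length
$\varepsilon\leq1$. An interval of length $\varepsilon/2$ has at least half of its length in one integer translate of
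$\go_nI_n$, and $\ga_n<1/4$. So it meets $X_n$. Now use induction.
\end{proof}

Let $B_n=\sum_{j\geq n}\ga_n\cdots\ga_{j-1}\tau_j$. Then $B_n=\ga_nB_{n+1}+\tau_n$ and
\begin{equation}\label{E:B}
B_n\leq\mathcal B(\ga_n)/(2\pi)\leq B_n+1 .
\end{equation}

\begin{propo}\label{P:b}
For every $n\geq0$, the following hold.
\begin{itemize}
\item[(i)] $b_n\leq B_n$, with equality at some point.
\item[(ii)] $\liminf_{x'\to x^-}b_n(x')=b_n(x)=\liminf_{x'\to x^+}b_n(x')$, for every $x\in\R$.
\end{itemize}
\end{propo}

\begin{proof}
(i) The inequality follows from (Y2). By compactness, there are $x_j$, $j\geq n$, with $x_{j+1}\in[L_j,L_j+1]$ and
$x_j\in\go_jx_{j+1}+\Z$. By (Y2), the numbers $b_n^j(x_n)$ are the partial sums of $B_n$.

(ii) By lower semicontinuity, it is enough to prove the following for every $j\geq0$. For all $n$ and $x$, there is
$x'$ on any prescribed side of $x$ with
\[0<|x'-x|\leq2^{-j},\qquad b_n(x')\leq b_n(x)+2^{-j}.\]
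For $j=0$ take $x'=x\pm1$. For the step from $j$ to $j+1$, write $x=\go_nx_1+l$, with $x_1\in I_n$ chosen so that
$I_n$ extends beyond $x_1$ on the required side. Take $x_1'$ on that side, as given by the induction hypothesis
for $b_{n+1}$. If $x_1'\notin I_n$, replace it by the nearest end of $I_n$, where $b_{n+1}$ vanishes.
By (Y1), $x'=\go_nx_1'+l$ has the required properties.
\end{proof}

\begin{propo}\label{P:p}
If $\ga$ is a Brjuno number, there is a continuous $1$-periodic function $p_0\geq b_0$ which equals $b_0$ on a dense
set. If $\ga$ is a Herman number then $p_0=b_0$. Otherwise $p_0>b_0$ on a dense set.
\end{propo}

\begin{proof}
By (Y2), $T_nB_{n+1}\leq B_n$. So the continuous functions $p_n^j=T_n\cdots T_{n+j-1}B_{n+j}$ decrease with $j$ to a
function $p_n$, with $b_n\leq p_n\leq B_n$ and $p_n=T_np_{n+1}$.
By \eqref{E:T0} and (Y4), each $p_n^j$ attains its minimum at $0$, and hence so does $p_n$.
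By Proposition \ref{P:b}-(i) and Lemma \ref{L:dense}, $p_0=b_0$ on a dense set.

Fix $m$, and put $T=T_0\cdots T_{m-1}$ and $g=g_0\circ\dots\circ g_{m-1}$.
Repeated use of (Y4) shows that if $u\in\mathcal U_m$ satisfies $t\leq u\leq B_m$ for a constant $t\geq0$, then
\[0\leq TB_m-Tu\leq g(B_m)-g(t).\]
With $u=p_m$ and $t=p_m(0)$, this reads $0\leq p_0^m-p_0\leq p_0^m(0)-p_0(0)$.
So $p_0^m\to p_0$ uniformly, and $p_0$ is continuous.
With $u=b_m$ and $t=0$, it gives in the limit $0\leq p_0-b_0\leq p_0(0)$.

Since $p_n(0)=g_n(p_{n+1}(0))$, either all the $p_n(0)$ vanish or none does. In the first case $p_0=b_0$.
In the second case $p_n(0)>b_n(0)$ for all $n$, and $p_0>b_0$ on a dense set by Lemma \ref{L:dense}.
It remains to identify the first case with the Herman condition.

For $t\geq1$ we have $h_r^{-1}(t)=\log\min\{t,1/r\}+\max\{rt-1,0\}$. Comparing with the formula for $g_j$, we find
$|2\pi g_j(t/(2\pi))-h_{\ga_j}^{-1}(t)|\leq2$. Fix $n$, and put
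$y_j=h_{\ga_{j-1}}\circ\dots\circ h_{\ga_n}(0)/(2\pi)$ for $j\geq n$. Then $y_n=0$, $y_j\to\infty$, and
$|g_j(y_{j+1})-y_j|\leq1/2$. As $g_j$ is increasing and $1/2$-Lipschitz, for $t\geq0$ we obtain
\[t\leq y_{j+1}+1\ \Rightarrow\ g_j(t)\leq y_j+1,\qquad\qquad t\geq y_{j+1}-1\ \Rightarrow\ g_j(t)\geq y_j-1.\]
If $\ga$ is a Herman number, then by \eqref{E:B} there is $m\geq n$ with $B_m\leq y_m$. The first implication gives
$p_n(0)\leq1$. This holds for all $n$, so $p_0(0)\leq2^{-n}$ for all $n$.
If $\ga$ is not a Herman number, there is $n$ such that $B_m\geq y_m-1$ for all $m\geq n$.
The second implication gives $p_j(0)\geq y_j-1$ for all $j\geq n$, and this is positive for large $j$.
\end{proof}

\subsection{Topology of the model}\label{SS:topology}
Let $R:\R/\Z\to[0,1]$ be a function which vanishes on a dense set, is positive on a dense set, and satisfies
\[\limsup_{x'\to x^-}R(x')=R(x)=\limsup_{x'\to x^+}R(x')\quad\text{for all }x.\]
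Following \cite{AO93,Che25}, the images of the sets
\[\{re^{2\pi ix}\mid0\leq r\leq R(x)\}\qquad\text{and}\qquad\{re^{2\pi ix}\mid1\leq r\leq1+R(x)\}\]
under homeomorphisms of $\C$ are called \textbf{Cantor bouquets} and \textbf{one-sided hairy Jordan curves},
respectively. If the homeomorphism fixes $0$, the bouquet is \emph{at} $0$, and the curve \emph{encloses} $0$.
Define
\[\ex(w)=-\tfrac4{27}e^{2\pi iw},\qquad K=\ex(M_0)\cup\{0\},\qquad \mathcal A=\overline{\ex(\partial M_0)} .\]
The set $K$ is compact and star-shaped about $0$, and it contains $\mathcal A$.

\begin{thm}\label{T:model}
Statements (i)--(iii) of Theorem \ref{T:main} hold with $\mathcal A$ in place of $\Lambda(c_f)$.
\end{thm}

\begin{proof}
Suppose that $\ga$ is not a Brjuno number. Each $b_n$ takes the values $0$ and $\infty$.
By Lemma \ref{L:dense}, $b_0$ is finite on a dense set and infinite on a dense set.
So $\partial M_0=M_0$ and $\mathcal A=K$. By Proposition \ref{P:b}-(ii), this is a Cantor bouquet at $0$, with
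$R=e^{-2\pi b_0}$.

Suppose that $\ga$ is a Brjuno number. Since $p_0$ is continuous and equals $b_0$ on a dense set,
$\partial M_0=\{x+iy\mid b_0(x)\leq y\leq p_0(x)\}$. For $c>0$, the map
$\ex(x+iy)\mapsto e^{2\pi ix}e^{c(p_0(x)-y)}$ extends to a homeomorphism of $\C$ fixing $0$.
It sends $\mathcal A$ to $\{re^{2\pi ix}\mid1\leq r\leq1+R(x)\}$, where $R=e^{c(p_0-b_0)}-1$, and $R\leq1$ for small $c$.
Now apply Propositions \ref{P:b}-(ii) and \ref{P:p}.
\end{proof}

\subsection{The model of the critical orbit}\label{SS:orbit}
For an integer $k\geq0$, we have $k\go_n\equiv\go_nx$ modulo $1$ for some $x=k-j/\ga_n\in I_n$ with $j\in\Z$.
Here $-1\leq j<k$ and $x\equiv j\go_{n+1}$ modulo $1$. By induction on $k$, all the values $b_n(k\go_n)$, $k\geq-1$,
are finite. Define
\[O_n=\{k\go_n+ib_n(k\go_n)\mid k=0,1,2,\dots\}+\Z .\]
Conversely, if $x=k-j/\ga_n\in I_n$ with $j\geq0$, then $k>0$. Hence $Y_n$ maps the part of $O_{n+1}$ over $I_n$ into $O_n$.

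\begin{propo}\label{P:O}
The closure of $O_0$ is $\partial M_0$.
\end{propo}

\begin{proof}
We claim that every closed arc of diameter at least $2^{-j}$ in the graph of $b_n^j$ meets $O_n$.
For $j=0$ this holds because $\Z\subset O_n$. The graph of $b_n^{j+1}$ consists of the integer translates of the image
under $Y_n$ of the graph of $b_{n+1}^j$ over $I_n$. These pieces are joined at the points $Y_n(L_n)+\Z$, which lie in
$O_n$. An arc which avoids those points is a translate of the image of an arc of at least twice its diameter in the
graph of $b_{n+1}^j$. The claim follows by induction.

Clearly $O_0\subset\partial M_0$. A disk centred on $\partial M_0$ contains a point of $M_0$, and a point which is below the
graph of $b_0^j$ for all large $j$. So it meets these graphs for all large $j$. By the claim, its centre is in the closure of $O_0$.
\end{proof}

\section{Near-parabolic renormalisation}

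\subsection{The class of maps}\label{SS:class}
Let $P(z)=z(1+z)^2$. Let $U$ be the image under $z\mapsto-4z/(1+z)^2$ of the exterior, in the Riemann sphere, of the
ellipse $\big(\frac{x+0.18}{1.24}\big)^2+\big(\frac y{1.04}\big)^2=1$.
It is a Jordan domain, symmetric about $\R$, which contains $0$ and the critical point $-1/3$ of $P$.
The class $\IS_\ga$ consists of the maps
\[f=P\circ\psi^{-1}:U_f=\psi(U)\to\C,\]
where $\psi$ is univalent on $U$, $\psi(0)=0$ and $\psi'(0)=e^{-2\pi i\ga}$.
The polynomial $P_\ga$ is linearly conjugate to $Q_\ga(z)=e^{2\pi i\ga}z+\frac{27}{16}e^{4\pi i\ga}z^2$, for which we
put $U_f=\C$. Let $\QIS_\ga=\IS_\ga\cup\{Q_\ga\}$. Each of these maps has the single critical value $-4/27=\ex(0)$.
Conjugation by $z\mapsto\bar z$ exchanges $\QIS_\ga$ and $\QIS_{-\ga}$.

\subsection{The renormalisation operator}

\begin{thm}[Inou--Shishikura]\label{T:IS}
Every $f\in\QIS_\ga$ satisfies $2\leq|f''(0)|\leq7$. There are constants $\ga_*>0$ and $k_0$, and a simply connected
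domain $V$ with $\overline U\subset V\subset\C\setminus(-\infty,-1]$, such that the following hold whenever
$0<\ga\leq\ga_*$ and $f\in\QIS_\ga$.
\begin{itemize}
\item[(a)] There are a strip $\Sigma=\{-1<\Re w<\ell\}$, with $\ell\geq1/\ga-k_0$, and a univalent map
$\Psi:\Sigma\to U_f\setminus\{0\}$, such that $\Psi(0)=-4/27$, $\Psi(w)\to0$ as $\Im w\to+\infty$, and
$\Psi(w+1)=f(\Psi(w))$ when $w,w+1\in\Sigma$.
\item[(b)] There are a domain $S\subset\Sigma$ and an integer $k_f\geq1$ such that $f^{k_f}$ is defined on $\Psi(S)$ and
maps it into $\Psi(\{|\Re w|<1\})$. The map $\Psi^{-1}\circ f^{k_f}\circ\Psi$ on $S$ projects under $\ex$ to a
holomorphic map $\mathcal Rf$ on $\ex(S)\cup\{0\}$.
\item[(c)] $\mathcal Rf=P\circ\psi^{-1}$, for a conformal isomorphism $\psi:V\to\ex(S)\cup\{0\}$ with $\psi(0)=0$ and
$\psi'(0)=e^{2\pi i/\ga}$. In particular, $\mathcal Rf$ restricts to an element of $\IS_{-1/\ga}$.
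\end{itemize}
\end{thm}

This is the content of Main Theorems 1 and 3 of \cite{IS06}, in the form of \cite[Propositions 12 and 13]{BC12}.
See also \cite[Section 2]{SY}, which includes $Q_\ga$. The map $\Psi$ is the inverse of the perturbed Fatou coordinate,
shifted so that $0$ corresponds to the critical value. As in \cite{BC12}, $S$ is the pull-back of the half-strip
$\{|\Re w|<1,\ \Im w>-2\}$ of width two. The domain $V$ is called $V'$ in \cite{IS06}.

\subsection{The tower in logarithmic coordinates}
A constant is \emph{universal} if it does not depend on $\ga$, $f$, the level $n$, or $N$. The letter $C$ and the
symbols $O(\cdot)$ and $\asymp$ refer to universal constants. We increase $N$ finitely many times, so that all the
$1/\ga_n$ are large compared with the universal constants at hand.

Fix $\ga\in\HT$ and $f_0=f\in\QIS_\ga$. Given $f_n\in\QIS_{\go_n}$, define $f_{n+1}$ as the renormalisation of $f_n$
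if $\gs_n=1$, and as the renormalisation of $z\mapsto\overline{f_n(\bar z)}$ if $\gs_n=-1$.
For $n\geq1$ we have $f_n=P\circ\psi_n^{-1}$ on $\psi_n(V)$, and it is the restriction to $U_{f_n}=\psi_n(U)$ that
belongs to $\IS_{\go_n}$ and is renormalised.
Since $f_n(z)/z$ has no zeros in the simply connected domain $\psi_n(V)$, the map $f_n$ has a lift $F_n$ on
$\ex^{-1}(\psi_n(V))$ with
\[F_n(w+1)=F_n(w)+1,\qquad F_n(w)-w\to\go_n\quad\text{as }\Im w\to+\infty .\]
We do not define $F_0$. An identity involving $F_0$ stands for the identity involving $f$ obtained by applying $\ex$.

Let $\HH$ denote the upper half-plane.

\begin{lem}\label{L:theta}
There are universal $\delta>0$ and $C_0$, and univalent maps $\theta_n:\HH\to\ex^{-1}(\psi_n(V))$, $n\geq1$, commuting
with integer translations, such that the following hold.
\begin{itemize}
\item[(i)] $|\theta_n(\xi)-\xi|\leq C_0$ on $\HH$, and $|F_n(w)-w|\leq C_0$ on $\theta_n(\HH)$.
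\item[(ii)] The closed set $H_n=\theta_n(\{\Im\xi\geq\delta\})$ contains $\ex^{-1}(U_{f_n})$ and $\{\Im w\geq C_0\}$.
\item[(iii)] $F_n$ has a unique zero $c_n$. It lies in $H_n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ be a conformal map of the unit disk onto $V$ fixing $0$. Choose $r<1$ and $\delta>0$ with
$U\subset\varphi(\{|z|<re^{-2\pi\delta}\})$, and define $\theta_n$ by
$\ex(\theta_n(\xi))=\psi_n(\varphi(re^{2\pi i\xi}))$. For a suitable branch, (i) and (ii) follow from the compactness of
the family of univalent maps $\psi$ on $V$ with $\psi(0)=0$ and $|\psi'(0)|=1$.
Part (iii) holds because $P(z)+4/27=(z+1/3)^2(z+4/3)$, where $-1/3\in U$ and $-4/3\notin V$.
\end{proof}

\section{The changes of coordinates}\label{S:chi}
For $n\geq0$, define
\[A_n=\Big\{\xi\in\HH\ \Big|\ \frac1{4\ga_n}<\Re\xi<\frac7{4\ga_n}\Big\},\qquad D_n=\theta_{n+1}(A_n),\qquad G_n=F_{n+1}-a_n .\]
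By \eqref{E:cf}, $G_n(w)-w\to-1/\ga_n$ as $\Im w\to+\infty$, and $|G_n(w)-w+1/\ga_n|\leq C_0+1$ on $D_n$.
This section is devoted to the proof of the following statement.

\begin{propo}\label{P:chi}
There are universal integers $C_1$ and $C_2$, and holomorphic or anti-holomorphic maps $\chi_n:D_n\to\C$, $n\geq0$,
with the following properties.
\begin{itemize}
\item[(i)] $\ex(\chi_n(D_n))\subset U_{f_n}$ and $\chi_n(c_{n+1}+a_n)=\gs_n$. If $w,w+1\in D_n$, then
$\chi_n(w+1)=F_n(\chi_n(w))$.
\item[(ii)] There is a map $\chi_n^\circ$ on a vertical strip, with $\ex\circ\chi_n^\circ$ injective, such that for $w\in D_n$,
\[\chi_n(w)=\begin{cases}\chi_n^\circ(w)&\text{if }\Re w\leq1/\ga_n-C_1,\\
\chi_n^\circ(G_n(w))+\gs_n&\text{if }\Re w\geq1/\ga_n+C_1.\end{cases}\]
\item[(iii)] $\chi_n(w)-(\go_n\Re w+i\ga_n\Im w)$ has a finite limit as $\Im w\to+\infty$ in $D_n$.
\item[(iv)] If $n\geq1$, $w\in D_n$, $\Re\gz\in I_n$ and $\Im\gz\geq0$, then
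\[|\Re\chi_n(w)|\leq C_2,\qquad|\chi_n(w)-Y_n(\gz)|\leq C_2+|w-\gz|/2 .\]
\end{itemize}
\end{propo}

It is enough to treat $\gs_n=1$. If $\gs_n=-1$, one applies that case to $z\mapsto\overline{f_n(\bar z)}$, and then
composes the resulting maps with $w\mapsto-\bar w$.
So, in this section, we write $f=f_n$ and $\ga=\ga_n=\go_n$, and take $\Sigma$, $\Psi$, $S$ from Theorem \ref{T:IS}.

\subsection{Estimates on the Fatou coordinate}
Put
\[\gl^w=e^{2\pi i\ga w},\qquad\beta=f''(0)/2,\qquad s(w)=\min\{\Re w,\,1/\ga-\Re w\}.\]
The maps in our classes are defined and uniformly bounded on a fixed disk about $0$, and $1\leq|\beta|\leq7/2$.
Hence there is a universal $r<4/27$ such that for $0<|z|\leq r$,
\begin{equation}\label{E:local}
|f(z)|\leq2|z|,\qquad\Big|\frac{f(z)}z-\gl\Big|\geq\frac{|z|}2,\qquad\frac1{f(z)}=\frac1{\gl z}-\frac\beta{\gl^2}+O(z).
\end{equation}

\begin{lem}\label{L:small}
There is a universal integer $s_0>C_0+2$ such that $|\Psi(w)|\leq C/s(w)\leq r/2$ whenever $s(w)\geq s_0$.
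\end{lem}

\begin{proof}
Let $s(w)\geq2k_0+4$ and $z=\Psi(w)$. On the disk of radius $s(w)/2$ about $w$, the map $\Psi$ is univalent and omits $0$.
By the Koebe theorems, $|\Psi(w+1)-\Psi(w)|\leq C|\Psi'(w)|\leq C|z|/s(w)$. That is, $|f(z)/z-1|\leq C/s(w)$.
Also $|\gl-1|\leq\pi/s(w)$. By \eqref{E:local}, either $|z|>r$ or $|z|\leq C/s(w)$.
Choose $s_0$ with $C/s_0\leq r/2$. The strip $\{s\geq s_0\}$ is connected, and $\Psi\to0$ at its upper end.
So the second alternative holds on the whole strip.
\end{proof}

Define
\[W(w)=-\frac{\gl^{w+1}}{\beta\,\Psi(w)},\qquad\widetilde W(w)=\int_0^1W(w+t)\,dt .\]
For $s(w)\geq s_0$, the last formula in \eqref{E:local} and Lemma \ref{L:small} give
\begin{equation}\label{E:ode}
\widetilde W'(w)=W(w+1)-W(w)=\gl^w\big(1+O(1/s(w))\big).
\end{equation}
The map $1/\Psi$ is univalent on the disk of radius $2$ about $w$. So for $0\leq t\leq1$, by the Koebe theorem and \eqref{E:local},
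\[\Big|\frac1{\Psi(w+t)}-\frac1{\Psi(w)}\Big|\leq C\Big|\frac1{\Psi(w+1)}-\frac1{\Psi(w)}\Big|
\leq C\Big(\frac\ga{|\Psi(w)|}+1\Big).\]
Therefore $|W(w+t)-W(w)|\leq C(\ga|W(w)|+|\gl^w|)$. We average over $t$. As $\ga$ is small, we obtain
\begin{equation}\label{E:avg}
|W-\widetilde W|\leq C\big(\ga\min\{|W|,|\widetilde W|\}+|\gl^w|\big)\qquad\text{on }\{s\geq s_0\}.
\end{equation}

Extend $\Psi$ to the right of $\Sigma$ by the rule $\Psi(w+1)=f(\Psi(w))$, wherever the iterates are defined.
The extension is holomorphic.

\begin{lem}\label{L:top}
There is $\kappa\neq0$ such that $\gl^{-w}\Psi(w)\to\kappa$ as $\Im w\to+\infty$, uniformly on every strip $-1<\Re w\leq x$.
\end{lem}

\begin{proof}
By \eqref{E:ode}, $\widetilde W$ tends to a limit $W_\infty$ at the upper end of $\{s\geq s_0\}$, and
$|\widetilde W-W_\infty|\leq C|\gl^w|/\ga$ there. If $W_\infty=0$, then by \eqref{E:avg} $\gl^{-w}W$ would be bounded,
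which contradicts $\Psi\to0$. So $W_\infty\neq0$.

By \eqref{E:avg}, $W$ is bounded near the upper end. Any limit of the functions $W(\cdot+iy)$, as $y\to+\infty$, is
bounded on $\{s>s_0\}$, and is $1$-periodic by \eqref{E:ode}. It extends to a bounded entire function, so it is
constant, and the constant is $W_\infty$. This proves the lemma on the strip $s_0+1\leq\Re w\leq s_0+2$.
The general case follows, because $\Psi\to0$ in $\Sigma$ and $f(z)/z\to\gl$ as $z\to0$.
\end{proof}

\subsection{Continuation past the critical point}

\begin{proof}[Proof of Proposition \ref{P:chi}-(i),(ii),(iii)]
Since $S$ is connected, there is an integer $m$ such that $G=F_{n+1}-m$ satisfies
\[G(v+k_f)=\Psi^{-1}\circ f^{k_f}\circ\Psi(v),\qquad v\in S,\]
where $\Psi^{-1}$ takes values in $\Sigma$. Let $w\in\theta_{n+1}(\HH)$, with $\Re w>-1$ and $\Re G(w)<\ell$.
By Theorem \ref{T:IS}-(c), $w=v+j$ for some $v\in S$ and $j\in\Z$.
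If $j\leq0$, then $w\in\Sigma$. If $0<j<k_f$, then $\Psi(w)=f^j(\Psi(v))$.
If $j\geq k_f$, then $\Psi(w)=f^{j-k_f}(\Psi(G(v+k_f)))=\Psi(G(w))$.
In all cases $\Psi(w)$ is defined and belongs to $U_f\setminus\{0\}$.
As $\Re G(v+k_f)<1$, the inequality $\Re G(w)\geq0$ forces $j\geq k_f$. Thus
\begin{equation}\label{E:return}
\Psi(w)=\Psi(G(w))\qquad\text{for }w\in\theta_{n+1}(\HH)\text{ with }0\leq\Re G(w)<\ell .
\end{equation}
Let $\Im w\to+\infty$ in \eqref{E:return}. Then $G(w)-w\to a_n-m-1/\ga$, so Lemma \ref{L:top} gives $\gl^{a_n-m}=1$.
Since $\ga$ is irrational, $m=a_n$ and $G=G_n$.

It follows that $\Psi$ maps the simply connected domain $D_n$ into $U_f\setminus\{0\}$.
The point $w_*=c_{n+1}+a_n$ lies in $D_n$, and $G(w_*)=0$. So $\Psi(w_*)=-4/27$.
Define $\chi_n$ on $D_n$ by $\ex\circ\chi_n=\Psi$ and $\chi_n(w_*)=1$. Part (iii) follows from Lemma \ref{L:top}.
Let $\chi_n^\circ$ be the lift of $\Psi|_\Sigma$ for which $\chi_n^\circ(w)-\ga w$ has the same limit as $\chi_n(w)-\ga w$.

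Take $C_1>k_0+3C_0+1$. Each of the three identities in (i) and (ii) then holds modulo $\Z$ on a set of the form
$\theta_{n+1}(\text{half-strip})$, which contains all the points $w$ in question.
Such a set is connected, so the two sides differ on it by a fixed integer.
Letting $\Im w\to+\infty$ shows that the integer is $0$.
\end{proof}

\subsection{Comparison with the model}

\begin{proof}[Proof of Proposition \ref{P:chi}-(iv)]
Consider the region $\mathcal S=\{w\mid s(w)\geq s_0,\ \Im w\geq-2C_0\}$, and the functions
\[W_0(w)=\frac{\gl^w-1}{2\pi i\ga},\qquad\rho(w)=\min\{|w|,\,|w-1/\ga|,\,1/\ga\}.\]
On $\mathcal S$ we have $|\gl^w|\leq2$ and $|W_0|\asymp\rho$. By \eqref{E:ode},
\begin{equation}\label{E:error}
|(\widetilde W-W_0)'(w)|\leq C|\gl^w|/s(w).
\end{equation}

We need a base point near each side of $\mathcal S$. Let $v_-=s_0$. Since $\Psi$ is univalent on $\Sigma$, omits $0$, and
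$\Psi(0)=-4/27$, the Koebe theorem gives $|\Psi(v_-)|\geq1/C$.
Let $v_+=w_*-j$, where the integer $0\leq j\leq C$ is chosen with $s_0\leq s(v_+)<s_0+1$.
Since $f^j(\Psi(v_+))=-4/27$, \eqref{E:local} gives $|\Psi(v_+)|\geq2^{-j}r$.
Hence $W$, $\widetilde W$ and $W_0$ are $O(1)$ at $v_\pm$.

Let $w\in\mathcal S$, and put $t=\min\{\rho(w),1/(2\ga)\}\geq s(w)$. Start at the base point on the same side of the
line $\Re w=1/(2\ga)$ as $w$. Move horizontally to the line $s=t$, then vertically to height $\Im w$, and then
horizontally to $w$. The integral of the right side of \eqref{E:error} is $O(\log t)$ on the horizontal segments.
On the vertical segment it is at most $(C/t)\min\{|\Im w|+C,1/\ga\}=O(1)$.
So $|\widetilde W-W_0|\leq C\log\rho$. In particular $|\widetilde W|\leq C/\ga$, and \eqref{E:avg} yields
\[|W-W_0|\leq C\log\rho\qquad\text{on }\mathcal S .\]
As $\rho\geq s$, there is a universal $s_1$ such that $|W/W_0-1|\leq1/2$ on $\mathcal S_1=\mathcal S\cap\{s\geq s_1\}$.
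On this region $\gl^w-1$ avoids $[0,\infty)$, so $\arg W$ varies by at most $3\pi$.
By the definition of $W$, the oscillation of $\Re\chi_n^\circ$ on $\mathcal S_1$ is $O(1)$, and
\[\Im\chi_n^\circ(w)=\ga\Im w+\tfrac1{2\pi}\log\rho(w)+O(1)\qquad\text{on }\mathcal S_1 .\]

Now let $w\in D_n$. If $\Re w\leq1/\ga-C$, then $w\in\mathcal S_1$. If $\Re w\geq1/\ga+C$, then $G_n(w)\in\mathcal S_1$.
In both cases we apply part (ii). In the remaining case, some $w-j$ with $0\leq j\leq 2C+1$ falls in the first case, and
$\chi_n(w)=F_n^j(\chi_n(w-j))=\chi_n(w-j)+O(1)$ by Lemma \ref{L:theta}. This is where $n\geq1$ is used.
Since $\chi_n(w_*)=1$, we conclude that on all of $D_n$,
\[\Re\chi_n(w)=O(1),\qquad\Im\chi_n(w)=\ga\Im w+\tfrac1{2\pi}\log\min\{1+|w-1/\ga|,\,1/\ga\}+O(1).\]
The explicit function in the last formula is $1/2$-Lipschitz on $\C$, and its value at $\gz$ is $\Im Y_n(\gz)+O(1)$.
Finally, $|\Re Y_n(\gz)|\leq3/2$.
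\end{proof}

\section{Parametrisation of the post-critical set}\label{S:param}
Let $C_3=\max\{C_0,2C_2\}$ and
\[D_n'=\{w\in H_{n+1}\mid3/(8\ga_n)\leq\Re w\leq13/(8\ga_n)\}.\]
For large $N$, the set $D_n'$ contains every $w\in H_{n+1}$ with $\dist(\Re w,I_n)\leq C_3+2$.
Also, $w+j\in D_n$ for all $w\in D_n'$ and all integers $0\leq j\leq6C_1$.
By Proposition \ref{P:chi}-(i), $\chi_n(D_n)\subset H_n$ for $n\geq1$.

\subsection{Uniform contraction}

\begin{lem}\label{L:contraction}
There is a universal $\mu<1$ with the following property. Let $1\leq n<m$, and let $l_n,\dots,l_{m-1}$ be integers
with $\dist(l_j,I_{j-1})\leq2$ for $j>n$. Then $X=(\chi_n+l_n)\circ\dots\circ(\chi_{m-1}+l_{m-1})$ is defined on
$D_{m-1}$, and
\[|X(w)-X(w')|\leq C\mu^{m-n}(1+|w-w'|)\qquad\text{for }w,w'\in D_{m-1}'.\]
\end{lem}

\begin{proof}
Put $c=C_0+C_2$. For $j>n$, the map $\hat\chi_j=\theta_j^{-1}\circ(\chi_j+l_j)\circ\theta_{j+1}$ sends $A_j$ into
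$Z=\{|\Re\xi-l_j|\leq c,\ \Im\xi\geq\delta\}$. For large $N$, the open $\delta$-neighbourhood of $Z$ lies in $A_{j-1}$.
Given $\xi_0\in Z$, the map
\[\xi\mapsto\xi+\delta\,\frac{\xi-\xi_0}{\xi-\xi_0+5c}\]
moves the points of $Z$ by less than $\delta$, fixes $\xi_0$, and has derivative $1+\delta/(5c)$ there.
Apply the Schwarz--Pick lemma to its composition with $\hat\chi_j$. We see that $\hat\chi_j:A_j\to A_{j-1}$ contracts
the hyperbolic metrics by the factor $\mu=(1+\delta/(5c))^{-1}$.

The segment from $\theta_m^{-1}(w)$ to $\theta_m^{-1}(w')$ stays at distance at least $\delta$ from $\partial A_{m-1}$.
So its hyperbolic length is at most $C(1+|w-w'|)$. Finally, $\chi_n\circ\theta_{n+1}$ maps $A_n$ into a vertical strip
of width $O(1)$. So it is $C$-Lipschitz from the hyperbolic metric to the Euclidean metric.
\end{proof}

\subsection{Shadowing}
By \eqref{E:M}, every $\gz\in M_n$ has a unique \textbf{trajectory} $(\gz_j,l_j)_{j\geq n}$, with $\gz_n=\gz$ and
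\[\gz_j=Y_j(\gz_{j+1})+l_j,\qquad l_j\in\Z,\qquad\gz_{j+1}\in M_{j+1},\qquad\Re\gz_{j+1}\in[L_j,L_j+1/\ga_j).\]
The integers $l_j$ satisfy the hypothesis of Lemma \ref{L:contraction}.

\begin{propo}\label{P:Gamma}
There are continuous maps $\Gamma_n:M_n\to\C$, $n\geq0$, commuting with integer translations, such that the following hold.
\begin{itemize}
\item[(i)] For $n\geq1$, $\Gamma_n(M_n)\subset H_n$ and $|\Gamma_n(\gz)-\gz|\leq C_3$.
\item[(ii)] $\Gamma_n(Y_n(\gz))=\chi_n(\Gamma_{n+1}(\gz))$, for all $\gz\in M_{n+1}$ with $\Re\gz\in I_n$.
\item[(iii)] $\Gamma_n(\gz)-\gz$ has a finite limit as $\Im\gz\to+\infty$ in $M_n$.
\end{itemize}
\end{propo}

\begin{proof}
\emph{Construction.} Let $n\geq1$ and $\gz\in M_n$. For $m>n$, define
\[w_m^m=\gz_m+iC_0,\qquad w_j^m=\chi_j(w_{j+1}^m)+l_j\quad(n\leq j<m).\]
By Proposition \ref{P:chi}-(iv) and downward induction on $j$, $w_j^m\in H_j$ and $|w_j^m-\gz_j|\leq C_3$.
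By Lemma \ref{L:contraction}, $|w_n^{m+1}-w_n^m|\leq C\mu^{m-n}$. Put $\Gamma_n(\gz)=\lim_{m\to\infty}w_n^m$.
For $\gz\in M_0$, put $\Gamma_0(\gz)=\chi_0(\Gamma_1(\gz_1))+l_0$.
These maps commute with integer translations and satisfy (i). They satisfy (ii), except possibly at the right end of $I_n$.

\emph{Matching at the cut.} We first show that
\begin{equation}\label{E:crit}
F_n(\Gamma_n(-\go_n+iy))=\Gamma_n(iy),\qquad n\geq1,\ y\geq0 .
\end{equation}
Write $y=g_n(y')$ and $\gz=1/\ga_n-1+iy'\in M_{n+1}$. By (Y3), $Y_n(\gz)=\gs_n-\go_n+iy$ and $Y_n(\gz+1)=\gs_n+iy$.
Both points are covered by the part of (ii) already proved. So \eqref{E:crit} is the identity
$F_n(\chi_n(w))=\chi_n(w+1)$ at $w=\Gamma_{n+1}(\gz)$.

Now let $\gz^-=L_n+iy$ and $\gz^+=\gz^-+1/\ga_n=\gz^-+a_n-\go_{n+1}$. By \eqref{E:crit} at level $n+1$,
$G_n(\Gamma_{n+1}(\gz^+))=\Gamma_{n+1}(\gz^-)$. By Proposition \ref{P:chi}-(ii) and (Y2),
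\[\chi_n(\Gamma_{n+1}(\gz^+))=\chi_n(\Gamma_{n+1}(\gz^-))+\gs_n=\Gamma_n(Y_n(\gz^-)+\gs_n)=\Gamma_n(Y_n(\gz^+)).\]
This completes the proof of (ii).

\emph{Continuity.} Let $n\geq1$, let $\gz^\nu\to\gz$ in $M_n$, and fix $m>n$.
Every subsequence has a further subsequence along which the integers $l_n,\dots,l_{m-1}$ in the trajectory of $\gz^\nu$
are constant, and the points $\gz_j^\nu$ converge to some $\gz_j^*\in M_j$, for $n<j\leq m$.
We have $\Re\gz_j^*\in I_{j-1}$. By (ii), $\Gamma_n(\gz^\nu)=X(\Gamma_m(\gz_m^\nu))$ and
$\Gamma_n(\gz)=X(\Gamma_m(\gz_m^*))$, with the same composition $X$.
By (i) and Lemma \ref{L:contraction}, $\limsup_\nu|\Gamma_n(\gz^\nu)-\Gamma_n(\gz)|\leq C\mu^{m-n}$.
As $m$ is arbitrary, $\Gamma_n$ is continuous. The continuity of $\Gamma_0$ then follows from (ii).

\emph{Proof of (iii).} Let $o_n=\lim_{y\to\infty}\diam\{\Gamma_n(\gz)-\gz\mid\gz\in M_n,\ \Im\gz\geq y\}$.
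Near the upper end, $Y_n$ and $\chi_n$ both have the form $\go_n\Re w+i\ga_n\Im w+\mathrm{const}+o(1)$, by (Y2) and
Proposition \ref{P:chi}-(iii). So (ii) gives $o_n\leq\ga_no_{n+1}$. Since $o_n\leq2C_3$ for $n\geq1$, all the $o_n$ vanish.
\end{proof}

\subsection{The critical orbit}
Where $b_n(x)$ is finite, put $\gamma_n(x)=\Gamma_n(x+ib_n(x))$. Then $\gamma_n(x+1)=\gamma_n(x)+1$, and
$\gamma_n(\go_nx)=\chi_n(\gamma_{n+1}(x))$ for $x\in I_n$.

\begin{propo}\label{P:orbit}
For all $k\geq0$, $\ex(\gamma_0(k\go_0))=f^{k+1}(c_f)$.
\end{propo}

\begin{proof}
Let $n\geq1$. The trajectory of $-\go_n$ is given by $l_n=-\gs_n$ and
\[\gz_j=1/\ga_{j-1}-1=-\go_j+a_{j-1}-1,\qquad l_j=a_{j-1}-1-\gs_j,\qquad j>n.\]
By Proposition \ref{P:chi}-(i) and Lemma \ref{L:theta}-(iii), $\chi_j(c_{j+1}+a_j-1)=c_j+\gs_j$.
So the points $w_n=c_n$ and $w_j=c_j+a_{j-1}-1$, $j>n$, satisfy $w_j=\chi_j(w_{j+1})+l_j$ and $|w_j-\gz_j|\leq C_0+1$.
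By Lemma \ref{L:contraction}, $\gamma_n(-\go_n)=c_n$. Therefore, for all $n\geq0$,
\[\gamma_n(\gs_n)=\chi_n(\gamma_{n+1}(1/\ga_n))=\chi_n(c_{n+1}+a_n)=\gs_n .\]
Hence $\gamma_0(0)=0$, which is the case $k=0$. It remains to prove that
\begin{equation}\label{E:step}
F_n(\gamma_n((k-1)\go_n))=\gamma_n(k\go_n),\qquad n\geq0,\ k\geq0 .
\end{equation}
We use induction on $k$, for all $n$ at once. As in Section \ref{SS:orbit}, $(k-1)\go_n\equiv\go_nx$ modulo $1$,
with $x=k-1-j/\ga_n\in I_n$ and $j\geq-1$. We have $F_n(\gamma_n(\go_nx))=\chi_n(\gamma_{n+1}(x+1))$, and we must show that
this equals $\gamma_n(\go_nx+\go_n)$. This is clear if $x+1\in I_n$, as happens for $k=0$.

Otherwise, $x'=x+1-1/\ga_n=k-(j+1)/\ga_n$ lies in $I_n$, so $0\leq j+1<k$.
Since $x+1\equiv j\go_{n+1}$ modulo $1$, the induction hypothesis gives $G_n(\gamma_{n+1}(x+1))=\gamma_{n+1}(x')$.
By Proposition \ref{P:chi}-(ii),
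\[\chi_n(\gamma_{n+1}(x+1))=\chi_n(\gamma_{n+1}(x'))+\gs_n=\gamma_n(\go_nx'+\gs_n)=\gamma_n(\go_nx+\go_n).\qedhere\]
\end{proof}

\subsection{Injectivity}
The maps $\chi_n$ are not injective, but any identification they make is explained by at most one application of $G_n$.

\begin{lem}\label{L:collide}
Let $w,w'\in D_n'$ and $l\in\Z$ satisfy $\chi_n(w)=\chi_n(w')+l$. Then $G_n^e(w)=G_n^{e'}(w')$ for some $e,e'\in\{0,1\}$.
If $n\geq1$, we also have $l=(e-e')\gs_n$.
\end{lem}

\begin{proof}
For some $j\in\{0,3C_1,6C_1\}$, neither $w+j$ nor $w'+j$ lies in the strip $|\Re z-1/\ga_n|<C_1$.
Applying $F_n^j$, we get $\chi_n(w+j)=\chi_n(w'+j)+l$, modulo $\Z$ if $n=0$. By Proposition \ref{P:chi}-(ii), this reads
\[\chi_n^\circ(G_n^e(w)+j)+e\gs_n=\chi_n^\circ(G_n^{e'}(w')+j)+e'\gs_n+l\]
for some $e,e'\in\{0,1\}$. Both claims follow from the injectivity of $\ex\circ\chi_n^\circ$.
\end{proof}

\begin{propo}\label{P:injective}
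If $\gz,\gz'\in M_0$ and $\Gamma_0(\gz)-\Gamma_0(\gz')\in\Z$, then $\gz-\gz'\in\Z$.
\end{propo}

\begin{proof}
Let $(\gz_n,l_n)$ and $(\gz_n',l_n')$ be the trajectories. We find $e_n,e_n'\in\{0,1\}$ and $m_n\in\Z$ such that
\begin{equation}\label{E:rel}
F_n^{e_n}(\Gamma_n(\gz_n))=F_n^{e_n'}(\Gamma_n(\gz_n'))+m_n .
\end{equation}
For $n=0$ this is the hypothesis, with $e_0=e_0'=0$. Suppose that it holds for $n$, and put $w=\Gamma_{n+1}(\gz_{n+1})$
and $w'=\Gamma_{n+1}(\gz_{n+1}')$. Then \eqref{E:rel} says that
\[\chi_n(w+e_n)=\chi_n(w'+e_n')+m_n+l_n'-l_n .\]
Lemma \ref{L:collide} provides $e_{n+1}$ and $e_{n+1}'$ with $G_n^{e_{n+1}}(w)+e_n=G_n^{e_{n+1}'}(w')+e_n'$.
This is \eqref{E:rel} for $n+1$. With the notation $\Delta_n=e_n-e_n'$, we have
\[m_{n+1}=a_n\Delta_{n+1}-\Delta_n,\qquad\text{and, for }n\geq1,\qquad m_n+l_n'-l_n=\gs_n\Delta_{n+1}.\]

Define $t_n=\Re(\gz_n-\gz_n')+\go_n\Delta_n-m_n$. By \eqref{E:cf},
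$t_{n+1}=\Re(\gz_{n+1}-\gz_{n+1}')+\Delta_n-\Delta_{n+1}/\ga_n$, and therefore
\[\go_nt_{n+1}=t_n+(m_n+l_n'-l_n-\gs_n\Delta_{n+1}).\]
Thus $t_n=\go_nt_{n+1}$ for $n\geq1$, and $t_0\equiv\go_0t_1$ modulo $1$.
For $n\geq1$, the maps $F_n$ and $\Gamma_n$ move points by $O(1)$. So \eqref{E:rel} shows that $t_n$ and
$\Im(\gz_n-\gz_n')$ are bounded. It follows that $t_1=0$, and $\Re(\gz-\gz')\in\Z$.
Then $\Re\gz_n=\Re\gz_n'$ for all $n\geq1$, and (Y1) gives $|\Im(\gz_n-\gz_n')|\geq2^n|\Im(\gz-\gz')|$.
Hence $\Im\gz=\Im\gz'$.
\end{proof}

\subsection{Proof of the main theorem}
We use the following general fact from plane topology.

\begin{thm}[\cite{OT10}]\label{T:OT}
Let $Z\subset\C$ be compact and connected. Let $(t,z)\mapsto\phi_t(z)$ be a continuous map from $[0,1]\times Z$ to $\C$,
such that every $\phi_t$ is injective and $\phi_0$ is the identity. Then $(\phi_t)$ extends to an isotopy of $\C$.
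In particular, $\phi_1$ extends to a homeomorphism of $\C$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $N$ large enough for the preceding sections. Since $P_\ga$ is linearly conjugate to $Q_\ga$, we may assume that
$f\in\QIS_\ga$. Define $\Gamma:K\to\C$ by
\[\Gamma(\ex(\gz))=\ex(\Gamma_0(\gz)),\qquad\Gamma(0)=0 .\]
By Proposition \ref{P:Gamma}, $\Gamma(z)=zq(z)$ for a continuous function $q:K\to\C\setminus\{0\}$.
By Proposition \ref{P:injective}, $\Gamma$ is injective.
By Proposition \ref{P:orbit}, $\Gamma$ maps $\ex(O_0)$ onto $\{f^k(c_f)\mid k\geq1\}$.
Taking closures and using Proposition \ref{P:O}, we obtain
\[\Gamma(\mathcal A)=\Lambda(c_f).\]

Since $K$ is star-shaped about $0$, we may define $\phi_t(z)=zq(tz)/q(0)$ on $[0,1]\times K$.
This map is continuous, and $\phi_0$ is the identity. For $t>0$, $\phi_t(z)=\Gamma(tz)/(tq(0))$ is injective.
By Theorem \ref{T:OT}, $\Gamma=q(0)\phi_1$ extends to a homeomorphism of $\C$.
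This homeomorphism fixes $0$ and maps $\mathcal A$ onto $\Lambda(c_f)$.
Theorem \ref{T:main} now follows from Theorem \ref{T:model}.
\end{proof}

\end{document}
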